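\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\brak}[1]{\left\langle#1\right\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}

\title[A Short Proof of Flexibility]{A short proof of flexibility for\\ the isotropic Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gismondi, Golding, and Novack that $L^{6/5}(\R^3)$ separates rigidity from flexibility for the stationary Krieger--Strain equation. We construct a nontrivial, nonnegative mollifier-confluent solution which lies in every $L^p(\R^3)$ with $1\le p<6/5$ and is integrable against every weight $\exp(\brak{v}^m)$.

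Each step of the construction adds finitely many radial bumps of a common small radius. The collision operator turns a shrinking bump into the Laplacian of a Dirac mass, and nonnegative combinations of such Laplacians are dense in $H^{-4}(\R^3)$, so any error can be cancelled approximately. One inequality then controls the step for all mollifiers and all mollification scales. No oscillation, frequency decomposition, or commutator estimate is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The isotropic Landau model}
This paper concerns steady states of the isotropic Landau, or Krieger--Strain, equation $\partial_t f=Q_{\rm KS}(f)$ for a density $f\ge 0$ on $\R^3$. Its collision operator is
\begin{equation}\label{eq:QKS}
Q_{\rm KS}(f)\coloneqq\nabla\cdot\bigl(a[f]\nabla f-f\nabla a[f]\bigr)=a[f]\Delta f+f^2,
\qquad a[f]\coloneqq G\ast f,\qquad G(v)\coloneqq\frac{1}{4\pi\abs{v}}.
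\end{equation}
The two expressions are classical, and agree, when $f$ and all its derivatives are bounded and integrable.

\subsection*{Background on the equation}
The model goes back to Krieger and Strain~\cite{KS}. It is the Landau--Coulomb equation with the diffusion matrix replaced by its trace. Gualdani and Guillen~\cite{GG} proved global regularity for radially decreasing data, and Bowman and Ji~\cite{BJ} treated data without symmetry by the Fisher information method of Guillen and Silvestre~\cite{GS}. The second moment of a nonzero, smooth, rapidly decaying solution increases strictly~\cite{GZ}, so no such solution is stationary. Gismondi, Golding, and Novack~\cite{GGN} discovered that this obstruction persists in $L^{6/5}$ and disappears below it. Our purpose is to give a simpler proof of their result.

\subsection*{Notions of stationary solution}
We use the two notions of~\cite{GGN} without change. The first rests on the symmetric kernel
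\begin{equation}\label{eq:K}
\begin{aligned}
K_\varphi(v,w)&\coloneqq\frac1{8\pi}(\nabla_v-\nabla_w)\cdot\frac{\nabla\varphi(v)-\nabla\varphi(w)}{\abs{v-w}}\\
&=G(v-w)\left[\frac{\Delta\varphi(v)+\Delta\varphi(w)}{2}-\frac{(v-w)\cdot(\nabla\varphi(v)-\nabla\varphi(w))}{\abs{v-w}^2}\right].
\end{aligned}
\end{equation}
Measuring Hessians in the operator norm, we read off from the second line that
\begin{equation}\label{eq:K:facts}
\abs{K_\varphi(v,w)}\le 4\norm{\nabla^2\varphi}_{L^\infty}G(v-w),
\qquad\text{and}\qquad K_\varphi(v,w)=4G(v-w)\quad\text{if }\varphi(v)=\abs{v}^2.
\end{equation}

\begin{definition}\label{def:weak}
A \textnormal{stationary collisional weak solution} is a nonnegative $f\in L^{6/5}(\R^3)$ such that
\[
\iint K_\varphi(v,w)f(v)f(w)\dd v\dd w=0\qquad\text{for all }\varphi\in C_c^\infty(\R^3).
\]
\end{definition}

The second notion requires only $f\in L^1$. An \emph{admissible mollifier} is a Schwartz function $\rho\ge0$ with $\int\rho=1$. We write $\rho_\eps\coloneqq\eps^{-3}\rho(\cdot/\eps)$.

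\begin{definition}\label{def:confluent}
A \textnormal{stationary mollifier-confluent solution} is a nonnegative $f\in L^1(\R^3)$ such that, for each admissible mollifier $\rho$, we have $Q_{\rm KS}(f\ast\rho_\eps)\to0$ in distributions as $\eps\to0^+$.
\end{definition}

\subsection{Main results and commentary}
The rigid side of the threshold is the following statement from~\cite{GGN}.

\begin{theorem}[\textbf{Rigidity}]\label{thm:rigidity}
The only stationary collisional weak solution is $f\equiv0$.
\end{theorem}

\noindent Its original proof is already short, and we recall it in Section~\ref{sec:rigidity} for completeness. Our contribution is the proof of the flexible side.

\begin{theorem}[\textbf{Flexibility}]\label{thm:main}
There is a nontrivial, nonnegative function
\[
f\in\bigcap_{1\le p<6/5}L^p(\R^3)\ \cap\ \bigcap_{m=0}^\infty L^1\bigl(\R^3,\exp(\brak{v}^m)\dd v\bigr)
\]
such that $\norm{Q_{\rm KS}(f\ast\rho_\eps)}_{H^{-4}(\R^3)}\to0$ as $\eps\to0^+$ for every admissible mollifier $\rho$. In particular, $f$ is a stationary mollifier-confluent solution.
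\end{theorem}

\noindent Here $\brak{v}=(1+\abs{v}^2)^{1/2}$. Theorem~\ref{thm:main} contains the main theorem of Gismondi, Golding, and Novack~\cite[Theorem 1.5]{GGN}, in which one exponent $p_0<6/5$ is fixed beforehand and the convergence is in distributions. The proof uses no result from~\cite{GGN}.

\subsection{A quick outline of the proof}
We obtain $f$ as the limit of an increasing sequence $f_q\in C_c^\infty$ with $Q_{\rm KS}(f_q)\to0$ in $H^{-4}$. There are three ingredients.

First, let $\psi$ be a suitably normalized radial bump and $\psi_r=r^{-5/2}\psi(\cdot/r)$. As $r\to0$, we have $\psi_r\to0$ in $L^p$ for $p<6/5$, while $Q_{\rm KS}(\psi_r)\to\Delta\delta_0$. Bumps with different centers stop interacting in this limit. Adding $\sum_j c_j\psi_r(\cdot-x_j)$ to $f_q$ therefore changes $Q_{\rm KS}(f_q)$ by approximately $\Delta\mu$, where $\mu=\sum_jc_j^2\delta_{x_j}$.

Second, the distributions $\Delta\mu$ are dense in $H^{-4}$, despite the constraint $\mu\ge0$. By duality, this is the fact that a subharmonic function in $H^4(\R^3)$ vanishes. So we choose $\mu$ with $\Delta\mu\approx-Q_{\rm KS}(f_q)$, and only afterwards take $r$ small. Because of this order, the number and positions of the points never have to be estimated.

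Third, we must control $Q_{\rm KS}(f\ast\rho_\eps)$ for all small $\eps$, including $\eps$ comparable to the radius of some bump. After mollification, the bumps of one step are still multiples of translates of a single function $h=\psi_r\ast\rho_\eps$. Their self-interactions thus sum to exactly $\mu\ast Q_{\rm KS}(h)$. The Fourier transform of $Q_{\rm KS}(h)$ is $O(\abs{\xi}^2)$ uniformly in $r$ and $\eps$, so this sum is controlled by $\Delta\mu$, which is about as small as the error being cancelled. Hence $Q_{\rm KS}(f_q\ast\rho_\eps)$ converges uniformly in $\eps$, and the limits in $q$ and $\eps$ can be exchanged.

The first two observations replace the factorization of $Q_{\rm KS}$ through the Laplacian, the periodic building blocks, and the bilinear multiplier asymptotics of~\cite[Section 2]{GGN}. The third replaces the five-step limiting argument of~\cite[Section 3.2]{GGN}, along with its commutator estimates and the inductive hypotheses on frequencies and amplitudes.

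\subsection{Further literature and background}
The closest work is~\cite{GGN}, and we keep several of its ideas: the bound of the weak form by the Coulomb energy, the cancellation of errors by the self-interaction of concentrated radial bumps, and the control of the mollified self-interaction by the previous error. In that paper the sign constraint is met by adding a large, slowly truncated constant to the squared amplitude. Lemma~\ref{lem:dense} below is a dual form of this device.

Iterative cancellation of errors by quadratic self-interaction is due to Nash~\cite{Nash}. De Lellis and Sz\'ekelyhidi~\cite{DLS} developed it for fluids, and Buckmaster and Vicol~\cite{BV} brought in concentrated building blocks. That a concentrating sequence can leave a Dirac mass in a quadratic term is familiar from DiPerna and Majda~\cite{DM}. Solutions too rough for the nonlinearity to be defined classically were built by Christ~\cite{Christ} and Lemari\'e-Rieusset~\cite{LR}, and later by Ashkarian, Bhargava, Gismondi, and Novack~\cite{ABGN} and by Cheskidov and Hou~\cite{CH}. From~\cite{ABGN} we take the principle that errors summable in a negative Sobolev norm make the nonlinearity converge, and the use of exponents increasing to the critical one.

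\section{Toolkit and cancellation mechanism}

\subsection{Function spaces}
All function spaces are over $\R^3$, and $\mathcal S$ is the Schwartz class. We set
\[
\hat u(\xi)\coloneqq\int e^{-i\xi\cdot v}u(v)\dd v,
\qquad
\norm{u}_{H^s}^2\coloneqq(2\pi)^{-3}\int\brak{\xi}^{2s}\abs{\hat u(\xi)}^2\dd\xi .
\]
Let $\mathcal M$ be the set of finite sums $\mu=\sum_jc_j^2\delta_{x_j}$ with $c_j\ge0$ and distinct points $x_j\in\R^3$. Since $\abs{\xi}^4\brak{\xi}^{-8}$ is integrable, $\Delta\mu\in H^{-4}$ for all $\mu\in\mathcal M$. We fix a nonnegative $\chi\in C_c^\infty$ equal to $1$ on the unit ball.

\subsection{The nonlinearity and the Coulomb energy}
Define the symmetric bilinear expressions
\[
Q(g,h)\coloneqq\tfrac12\bigl(a[g]\Delta h+a[h]\Delta g\bigr)+gh,
\qquad
D(g,h)\coloneqq\iint G(v-w)g(v)h(w)\dd v\dd w=\int a[g]\,h,
\]
and abbreviate $Q(g)\coloneqq Q(g,g)=Q_{\rm KS}(g)$. Splitting $G$ at $\abs{v}=1$ gives $\norm{a[g]}_{L^\infty}\le\norm{g}_{L^1}+\norm{g}_{L^\infty}$. Since $H^2\subset L^\infty$, it follows that
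\begin{equation}\label{eq:continuity}
\norm{Q(g,h)}_{H^{-4}}\le\norm{Q(g,h)}_{L^2}\le C\norm{g}_{L^1\cap H^2}\norm{h}_{L^1\cap H^2}.
\end{equation}
In particular, $Q$ is continuous from $L^1\cap H^2$ to $H^{-4}$.

\begin{lemma}[\textbf{Weak form and energy bound}]\label{lem:energy}
Let $g,h\in\mathcal S$, and let $\varphi\colon\R^3\to\mathbb C$ be smooth with bounded Hessian. Then
\begin{equation}\label{eq:weak}
\int\varphi\,Q(g,h)=\iint K_\varphi(v,w)g(v)h(w)\dd v\dd w .
\end{equation}
If also $g,h\ge0$, then for every $\mu\in\mathcal M$,
\begin{equation}\label{eq:energy}
\bigl|\widehat{Q(g,h)}(\xi)\bigr|\le4D(g,h)\abs{\xi}^2
\qquad\text{and}\qquad
\norm{\mu\ast Q(g,h)}_{H^{-4}}\le4D(g,h)\norm{\Delta\mu}_{H^{-4}}.
\end{equation}
In particular, $\norm{Q(g,h)}_{H^{-4}}\le C_0D(g,h)$ with $C_0\coloneqq4\norm{\Delta\delta_0}_{H^{-4}}$.
\end{lemma}

\begin{proof}
Both sides of~\eqref{eq:weak} are symmetric and bilinear, so it suffices to treat $g=h$. The function $a=a[g]$ and all its derivatives are bounded, $-\Delta a=g$, and $\varphi$ grows at most quadratically. Integration by parts gives
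\[
\int\varphi\,Q(g)=\int\varphi\,(a\Delta g-g\Delta a)=\int g\,\bigl(a\Delta\varphi+2\nabla a\cdot\nabla\varphi\bigr).
\]
Insert $a=G\ast g$ and $\nabla a=(\nabla G)\ast g$, where $\nabla G(z)=-G(z)z/\abs{z}^2$. The resulting double integral converges absolutely, and symmetrizing it in $v$ and $w$ yields~\eqref{eq:weak}.

The choice $\varphi(v)=e^{-i\xi\cdot v}$ and~\eqref{eq:K:facts} give the first bound in~\eqref{eq:energy}. Multiplying it by $\abs{\hat\mu(\xi)}$ gives the second, because $\abs{\xi}^2\abs{\hat\mu}=|\widehat{\Delta\mu}|$. The last claim is the case $\mu=\delta_0$.
\end{proof}

\begin{lemma}[\textbf{Mollification and the Coulomb energy}]\label{lem:moll}
For each admissible mollifier $\rho$ there is a constant $C_\rho$ such that
\[
D(g\ast\rho_\eps,h\ast\rho_\eps)\le C_\rho D(g,h)\qquad\text{for all $\eps>0$ and all nonnegative }g,h\in\mathcal S.
\]
\end{lemma}

\begin{proof}
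Let $v\ne0$. In the integral $(G\ast\rho)(v)=\int G(z)\rho(v-z)\dd z$, the region $\abs{z}\ge\abs{v}/2$ contributes at most $2G(v)$. On the remaining ball, $G$ has integral $\abs{v}^2/8$, and $\rho(v-z)\le C\abs{v}^{-3}$ because $\abs{v-z}\ge\abs{v}/2$. Thus $G\ast\rho\le cG$ for some $c=c(\rho)$. As $G$ is homogeneous, $G\ast\rho_\eps\le cG$ for every $\eps>0$. Hence $a[g\ast\rho_\eps]\le c\,a[g]$, and so $D(g\ast\rho_\eps,h)\le cD(g,h)$. Applying this in each argument proves the lemma with $C_\rho=c^2$.
\end{proof}

\subsection{Concentrated building blocks}
Fix a radial, nonnegative $\psi\in C_c^\infty$ supported in the unit ball and normalized by $D(\psi,\psi)=3/2$. For $r>0$ put $\psi_r\coloneqq r^{-5/2}\psi(\cdot/r)$. A change of variables gives
\begin{equation}\label{eq:scaling}
D(\psi_r,\psi_r)=\frac32,
\qquad
\norm{\psi_r}_{L^p}=r^{\frac3p-\frac52}\norm{\psi}_{L^p},
\qquad
Q(\psi_r)=r^{-5}Q(\psi)(\cdot/r).
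\end{equation}

\begin{lemma}[\textbf{Self-interaction of a bump}]\label{lem:bump}
As $r\to0$, we have $Q(\psi_r)\to\Delta\delta_0$ in $H^{-4}$.
\end{lemma}

\begin{proof}
The function $u=Q(\psi)$ is smooth, radial, and compactly supported. By~\eqref{eq:weak} and~\eqref{eq:K:facts}, $\int u=0$ and $\int\abs{v}^2u=4D(\psi,\psi)=6$. Radial symmetry gives $\int v_iu=0$ and $\int v_iv_ju=2\delta_{ij}$, so $\hat u(\xi)=-\abs{\xi}^2+O(\abs{\xi}^3)$. Therefore
\[
\widehat{Q(\psi_r)}(\xi)=r^{-2}\hat u(r\xi)\longrightarrow-\abs{\xi}^2=\widehat{\Delta\delta_0}(\xi)\qquad\text{for every }\xi.
\]
By~\eqref{eq:energy}, the left side has modulus at most $6\abs{\xi}^2$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Cancellation mechanism}

\begin{lemma}[\textbf{Every error can be cancelled}]\label{lem:dense}
The set $\{\Delta\mu:\mu\in\mathcal M\}$ is dense in the real Hilbert space $H^{-4}$.
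\end{lemma}

\begin{proof}
This set is a convex cone. If it were not dense, the Hahn--Banach separation theorem would give a nonzero real $\varphi\in H^4\subset C^2$ with $\brak{\Delta\mu,\varphi}\ge0$ for all $\mu\in\mathcal M$. Taking $\mu=\delta_x$ shows that $\Delta\varphi\ge0$ everywhere. Then
\[
0\le\int_{\abs{v}<R}\Delta\varphi\le\int\chi(\cdot/R)\,\Delta\varphi=R^{-2}\int(\Delta\chi)(\cdot/R)\,\varphi\le R^{-1/2}\norm{\Delta\chi}_{L^2}\norm{\varphi}_{L^2}.
\]
Letting $R\to\infty$ gives $\Delta\varphi=0$. Thus $\abs{\xi}^2\hat\varphi=0$ with $\hat\varphi\in L^2$, so $\varphi=0$, a contradiction.
\end{proof}

\section{Iterative proposition and proof of the main theorem}

\subsection{The iterative proposition}

\begin{proposition}[\textbf{Iterative proposition}]\label{prop:step}
Let $f\in C_c^\infty$ be nonnegative, and let $\eta>0$, $m\ge0$, and $1<p<6/5$. There is a nonnegative $g\in C_c^\infty$ with the following properties.
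\begin{enumerate}[(i)]
\item\label{i:small} $\norm{g\exp(\brak{v}^m)}_{L^1}+\norm{g}_{L^p}\le\eta$.
\item\label{i:error} $\norm{Q(f+g)}_{H^{-4}}\le\eta$.
\item\label{i:uniform} For every admissible mollifier $\rho$ and every $\eps>0$, with $C_\rho$ from Lemma~\ref{lem:moll},
\[
\norm{Q((f+g)\ast\rho_\eps)-Q(f\ast\rho_\eps)}_{H^{-4}}\le7C_\rho\bigl(\norm{Q(f)}_{H^{-4}}+\eta\bigr).
\]
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:step}}
We first construct $f$ and then check the equation.
\medskip

\noindent\texttt{Step 1: Construction and integrability.}
Choose any nonzero, nonnegative $f_0\in C_c^\infty$ and exponents $1<p_1<p_2<\cdots$ tending to $6/5$. For $q\ge1$, apply Proposition~\ref{prop:step} to $f_{q-1}$ with $\eta=2^{-q}$, $m=q$, and $p=p_q$. Call the result $g_q$, and set
\[
f_q\coloneqq f_{q-1}+g_q,\qquad f\coloneqq f_0+\sum_{q\ge1}g_q.
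\]
Fix $m\ge0$ and $1\le p<6/5$. Once $q\ge m$ and $p_q\ge p$, item~\eqref{i:small} and interpolation between $L^1$ and $L^{p_q}$ give
\[
\norm{g_q\exp(\brak{v}^m)}_{L^1}\le2^{-q}\qquad\text{and}\qquad\norm{g_q}_{L^p}\le2^{-q}.
\]
So $f_q\to f$ in each of the spaces listed in the theorem. Since $f\ge f_0$, the limit is nonnegative and nontrivial.
\medskip

\noindent\texttt{Step 2: Mollifier confluence.}
Let $\rho$ be admissible. Item~\eqref{i:error} gives $\norm{Q(f_k)}_{H^{-4}}\le2^{-k}$ for $k\ge1$. Summing item~\eqref{i:uniform}, we find for $n>q\ge1$ and all $\eps>0$ that
\[
\norm{Q(f_n\ast\rho_\eps)-Q(f_q\ast\rho_\eps)}_{H^{-4}}\le7C_\rho\sum_{k\ge q}\bigl(2^{-k}+2^{-k-1}\bigr)=21C_\rho2^{-q}.
\]
Fix $\eps$ and let $n\to\infty$. Since $f_n\to f$ in $L^1$, Young's inequality gives $f_n\ast\rho_\eps\to f\ast\rho_\eps$ in $L^1\cap H^2$. By~\eqref{eq:continuity},
\[
\norm{Q(f\ast\rho_\eps)}_{H^{-4}}\le\norm{Q(f_q\ast\rho_\eps)}_{H^{-4}}+21C_\rho2^{-q}.
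\]
Now fix $q$ and let $\eps\to0^+$. Since $f_q\in C_c^\infty$, we have $f_q\ast\rho_\eps\to f_q$ in $L^1\cap H^2$. By~\eqref{eq:continuity} again,
\[
\limsup_{\eps\to0^+}\norm{Q(f\ast\rho_\eps)}_{H^{-4}}\le\norm{Q(f_q)}_{H^{-4}}+21C_\rho2^{-q}\le(1+21C_\rho)2^{-q}.
\]
As $q$ is arbitrary, the theorem follows. \qed

\section{Proof of Proposition~\ref{prop:step}}

\subsection{The increment}
By Lemma~\ref{lem:dense}, choose $\mu=\sum_{j=1}^Nc_j^2\delta_{x_j}\in\mathcal M$ such that
\begin{equation}\label{eq:mu}
\norm{Q(f)+\Delta\mu}_{H^{-4}}<\eta,
\qquad\text{and hence}\qquad
\norm{\Delta\mu}_{H^{-4}}\le\norm{Q(f)}_{H^{-4}}+\eta.
\end{equation}
From now on $\mu$ is fixed. For $0<r<1$, set
\[
h_0\coloneqq f,\qquad h_j\coloneqq c_j\psi_r(\cdot-x_j)\quad(1\le j\le N),\qquad g\coloneqq\sum_{j=1}^Nh_j.
\]
Then $g\in C_c^\infty$ is nonnegative. We show that each of the three items holds for all sufficiently small $r$.

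Sums over $i\ne j$ below run over ordered pairs in $\{0,\dots,N\}$. We first claim that
\begin{equation}\label{eq:interaction}
I(r)\coloneqq\sum_{i\ne j}D(h_i,h_j)\longrightarrow0\qquad\text{as }r\to0.
\end{equation}
Indeed, $\norm{h_j}_{L^1}=O(r^{1/2})$ for $j\ge1$ by~\eqref{eq:scaling}, so $D(h_0,h_j)\le\norm{a[f]}_{L^\infty}\norm{h_j}_{L^1}\to0$. If $1\le i<j$ and $4r<\abs{x_i-x_j}$, the supports of $h_i$ and $h_j$ are at least $\abs{x_i-x_j}/2$ apart, so
\[
D(h_i,h_j)\le\frac{\norm{h_i}_{L^1}\norm{h_j}_{L^1}}{2\pi\abs{x_i-x_j}}\longrightarrow0.
\]
The number of pairs does not depend on $r$, and~\eqref{eq:interaction} follows.

\subsection{Proof of item~(\ref{i:small})}
The support of $g$ lies in a bounded set independent of $r$, on which $\exp(\brak{v}^m)$ is bounded. By~\eqref{eq:scaling}, the left side of item~\eqref{i:small} is $O(r^{1/2}+r^{3/p-5/2})$. This tends to zero because $p<6/5$.

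\subsection{Proof of item~(\ref{i:error})}
Since $Q$ is quadratic and commutes with translations, $\sum_{j=1}^NQ(h_j)=\mu\ast Q(\psi_r)$. Expanding by bilinearity, we obtain
\begin{equation}\label{eq:expansion}
Q(f+g)-Q(f)=\mu\ast Q(\psi_r)+\sum_{i\ne j}Q(h_i,h_j).
\end{equation}
As $r\to0$, the first term on the right tends to $\Delta\mu$ in $H^{-4}$ by Lemma~\ref{lem:bump}. The second has norm at most $C_0I(r)\to0$ by Lemma~\ref{lem:energy}. Thus $Q(f+g)\to Q(f)+\Delta\mu$ in $H^{-4}$, and the strict inequality in~\eqref{eq:mu} gives item~\eqref{i:error} for small $r$.

\subsection{Proof of item~(\ref{i:uniform})}
Take $r$ so small that $C_0I(r)\le\eta$. This condition involves neither $\rho$ nor $\eps$. Mollification is linear and commutes with translations, so the computation behind~\eqref{eq:expansion} also gives
\[
Q((f+g)\ast\rho_\eps)-Q(f\ast\rho_\eps)=\mu\ast Q(\psi_r\ast\rho_\eps)+\sum_{i\ne j}Q(h_i\ast\rho_\eps,h_j\ast\rho_\eps).
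\]
Every argument of $Q$ here is a nonnegative Schwartz function. Applying Lemma~\ref{lem:energy}, and then Lemma~\ref{lem:moll} with $D(\psi_r,\psi_r)=3/2$, we get
\begin{align*}
\norm{Q((f+g)\ast\rho_\eps)-Q(f\ast\rho_\eps)}_{H^{-4}}
&\le4D(\psi_r\ast\rho_\eps,\psi_r\ast\rho_\eps)\norm{\Delta\mu}_{H^{-4}}+C_0\sum_{i\ne j}D(h_i\ast\rho_\eps,h_j\ast\rho_\eps)\\
&\le C_\rho\bigl(6\norm{\Delta\mu}_{H^{-4}}+C_0I(r)\bigr).
\end{align*}
By~\eqref{eq:mu} and the choice of $r$, this is at most $7C_\rho(\norm{Q(f)}_{H^{-4}}+\eta)$. The proposition is proved. \qed

\section{Rigidity}\label{sec:rigidity}
The argument here is that of~\cite[Section 5]{GGN}. It uses the Hardy--Littlewood--Sobolev inequality in the form $D(f,f)\le C\norm{f}_{L^{6/5}}^2$; see~\cite[Theorem 4.3]{LL}.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $f$ be a stationary collisional weak solution, and put $\varphi_R(v)\coloneqq\abs{v}^2\chi(v/R)$. Since $\varphi_R=R^2\varphi_1(\cdot/R)$, the norm $\norm{\nabla^2\varphi_R}_{L^\infty}$ does not depend on $R$. By~\eqref{eq:K} and~\eqref{eq:K:facts}, $\abs{K_{\varphi_R}(v,w)}\le CG(v-w)$ uniformly in $R$, and $K_{\varphi_R}(v,w)=4G(v-w)$ when $\abs{v},\abs{w}<R$. As $D(f,f)<\infty$, dominated convergence yields
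\[
0=\lim_{R\to\infty}\iint K_{\varphi_R}(v,w)f(v)f(w)\dd v\dd w=4D(f,f).
\]
Because $G>0$ and $f\ge0$, this forces $f=0$ almost everywhere.
\end{proof}

\end{document}
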